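\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\e}{\mathbf E}
\newcommand{\p}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\hE}{\widehat{\mathcal E}}
\newcommand{\hH}{\widehat H}
\newcommand{\tmix}{\tau_{\textsc{mix}}}
\newcommand{\trel}{\tau_{\textsc{rel}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{The mixing time of an arbitrary small world}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A small world is built by adding random shortcuts to a connected base graph. We study its random walk for every base graph and every number of shortcuts. Our main result is that the spectral gap and the effective resistances are those of an explicit deterministic network, the effective medium of the physics literature, up to changing the number of shortcuts by a factor slightly larger than $\log n$. In the same sense, this network determines the mixing time up to a factor $\log^2 n$. When the shortcuts have constant density we obtain a sharper formula for the relaxation time, again for every base graph, which is exact to first order whenever it is much larger than $\log n$. The order $\log^2 n$ of the Newman--Watts mixing time is a special case.
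\end{abstract}

\maketitle

\section{Introduction}

Many large networks are sparse and full of short cycles, and yet have a short path between any two nodes. The standard models of this behaviour \cite{WS,NW} start from a structured \emph{base graph} and insert random long-range edges, called \emph{shortcuts}. Short paths are easy to produce in this way. Fast mixing is more delicate, because a random walk has to find the shortcuts, and once it has crossed one it tends to come straight back.

For a ring with linearly many shortcuts, Durrett \cite{Dur} placed the mixing time between the orders $\log^2 n$ and $\log^3 n$, and Addario-Berry and Lei \cite{AL} proved that $\log^2 n$ is correct. Krivelevich, Reichman and Samotij \cite{KRS} extended the upper bound to connected base graphs of bounded degeneracy, and from a typical starting vertex it improves to $O(\log n)$ \cite{EMPS}. Cutoff is known when a perfect matching is added to a graph of bounded degree \cite{HSS}, and a matching of small weight is treated in \cite{BHSS}. Shortcuts whose law depends on distance, which we do not consider, are studied on tori in \cite{DGGJV,BHSSS}. None of these results says how fast the walk is on a given base graph with a given number of shortcuts.

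Physicists have a recipe for this question, the effective medium approximation \cite{Bru,Kir}. The random edges are replaced by deterministic ones, whose conductances are damped by the resistance of the network that they themselves create. For small worlds on lattices, such self-consistent computations appear in \cite{Mon,KHK}. We prove that the recipe is correct on every graph, up to a logarithmic change in the number of shortcuts.

To define the model, fix a connected simple graph $G=(V,E)$ on $n$ vertices with degrees $d(v)$, a probability measure $\nu$ on $V$, and $N>0$. The \emph{small world} $H_N$ is obtained from $G$ by joining each pair $u\neq v$, independently, by a Poisson number of shortcuts with mean
\[
p_{uv}=N\nu(u)\nu(v).
\]
If $G$ has bounded degree, $\nu$ is uniform and $N=O(n)$, then $H_N$ is simple with probability bounded away from zero. Conditioned on this, it contains the non-edges of $G$ independently and with a common probability. So our results also cover the Newman--Watts model in its usual form.

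The \emph{effective medium} $\hH_N$ is the electrical network made of the edges of $G$, with unit conductances, and of an edge of conductance $q_{uv}$ between each pair $u\ne v$, where
\begin{equation}\label{eq:ema}
q_{uv}=\frac{p_{uv}}{1+R(u,v)}
\end{equation}
and $R$ is the effective resistance in $\hH_N$ itself. The right side of \eqref{eq:ema} is a bounded, continuous, increasing function of $q$. Iterating it from any $q$ that is at most its own image, such as $q=0$, therefore gives an increasing sequence converging to a solution. The solution is unique. Indeed, if $q,q'$ are solutions and $q'\ge sq$ with $0<s<1$, then $R'\le R/s$, so $q'_{uv}>sq_{uv}$ whenever $p_{uv}>0$, and $s$ can be increased.

For a network $F$ on $V$ with conductances $c_{uv}$, and weights $m:V\to(0,\infty)$, let
\[
\cE_F(f)=\sum_{\{u,v\}}c_{uv}(f(u)-f(v))^2,\quad
\Var_m(f)=\min_{z\in\mathbb R}\sum_v m(v)(f(v)-z)^2,\quad
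\Gamma_m(F)=\max_f\frac{\Var_m(f)}{\cE_F(f)},
\]
the maximum being over non-constant $f$. Thus $\Gamma_m$ is an inverse spectral gap. The lazy simple random walk on a multigraph $F$ has relaxation time $\trel(F)=2\Gamma_{d_F}(F)$. We write $\tmix(F)$ for the first time at which this walk is within total variation distance $1/4$ of stationarity from every starting vertex. Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$, $\nu$, $N$ and $m$ depend arbitrarily on $n$, and suppose that $K/\log n\to\infty$. Then with high probability
\begin{equation}\label{eq:main}
(1-o(1))\,\Gamma_m(\hH_{KN})\le \Gamma_m(H_N)\le (1+o(1))\,\Gamma_m(\hH_{N/K}).
\end{equation}
The same bounds hold for the effective resistance between any two prescribed vertices. If moreover $N\nu(v)=O(d(v))$ uniformly in $v$, then with high probability
\[
c\,\Gamma_d(\hH_{KN})\le\tmix(H_N)\le C\log^2 n\cdot\Gamma_d(\hH_{N/K}).
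\]
\end{thm}

In particular, the number of random edges needed to raise the spectral gap of a given graph to a given level can be read off from \eqref{eq:ema}, up to logarithmic factors. No bound on the degrees and no homogeneity is assumed.

The upper bound in \eqref{eq:main} fails for $K=o(\log n)$. Take the cycle with $\nu$ uniform. Adding the conductances $q\equiv z/n$ raises every non-zero Laplacian eigenvalue by $z$, and makes all resistances $O(z^{-1/2})$. For intensity $n/K$ and $z=c/K^2$, this $q$ is at most its image under \eqref{eq:ema}. Hence $\Gamma_d(\hH_{n/K})=O(K^2)$. On the other hand, $H_n$ has arcs of length $c\log n$ with no shortcuts, so $\Gamma_d(H_n)\ge c\log^2n$.

At constant density the logarithms are caused by such sets, and we can account for them precisely. Write $\mu(v)=N\nu(v)$. For a non-empty set $S\subsetneq V$, define its \emph{lifetime} in $F$ by
\[
\rho_F(S)=2\max\{\|f\|_F^2/\cE_F(f): f\ne0\text{ is supported on }S\},\qquad \|f\|_F^2=\sum_v d_F(v)f(v)^2 .
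\]
This is the inverse Dirichlet eigenvalue of the lazy walk on $S$. Let $\rho_F[x]$ be the largest lifetime of a set whose degrees in $F$ sum to at most $x$. For $\theta>0$, let $T_\theta$ be the largest $\tau$ such that, for some integer $s\ge1$, there are at least $e^{\theta s}$ disjoint sets $S$ with $\mu(S)\le s$ and $\rho_G(S)\ge\tau$. Maxima over empty families are zero.

\begin{thm}\label{thm:sharp}
Fix $a,\delta\in(0,1/2)$ and let $\omega\to\infty$. Suppose that $a\le\mu(v)/d(v)\le 1/a$ for all $v$. There is $C=C(a,\delta)$ such that, with high probability, $H=H_N$ satisfies
\begin{equation}\label{eq:rel}
(1-\delta)T_{1+\delta}-\omega\le\trel(H)\le\min\{CT_{1-\delta}+\omega,\ (1+\delta)T_{1-\delta}+C\log n\}
\end{equation}
and
\begin{equation}\label{eq:mix}
\tmix(H)\le C\log n+C\sum_{i\ge0}\min\{\trel(H),\ \rho_G[2^{-i}C\log n]\}.
\end{equation}
In particular $\tmix(H)=O(\log^2n)$, and $\tmix(H)=O(\log n+\trel(H)\log\log n)$.
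\end{thm}

For example, let $\mu\equiv c$. On the cycle, the best set of $j$ vertices is an arc, with lifetime $2/(1-\cos\frac{\pi}{j+1})$. So $\trel(H)\sim4\log^2n/(\pi c)^2$, and $\tmix(H)$ is of order $\log^2 n$. On the $D$-dimensional torus, $\rho_G[x]$ is of order $x^{2/D}$ and boxes attain this order. So $\trel(H)$ is of order $\log^{2/D}n$, and $\tmix(H)=O(\log n)$ when $D\ge2$.

Some questions remain. We do not know whether the lower bound in \eqref{eq:main} needs the factor $\log n$. For an irregular base graph, Theorem~\ref{thm:sharp} leaves a factor $\log\log n$ undetermined in the mixing time. We prove nothing about cutoff.

One half of each theorem is easy, and we deal with these halves now. The upper bound in \eqref{eq:main} follows from the sampling argument of Spielman and Srivastava \cite{SS}. Let $\widehat L$ and $R$ be the Laplacian and the resistance of $\hH_{N/K}$. Lower the conductance of each shortcut $uv$ of $H_N$ from $1$ to $1/(K(1+R(u,v)))$. By \eqref{eq:ema}, the Laplacian of the resulting network has mean $\widehat L$. Conjugate by $\widehat L^{-1/2}$ on the orthogonal complement of the constants. Each shortcut then contributes a positive semidefinite matrix of norm at most $1/K$, and the Laplacian of $G$ can be split into deterministic summands with the same property.

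The matrix Chernoff bound \cite{Tro} states that a sum of independent positive semidefinite matrices of norm at most $1/K$, in dimension at most $n$ and with mean the identity, has an eigenvalue below $1-\delta$ with probability at most $ne^{-\delta^2K/2}$. It applies here after approximating Poisson variables by binomial ones. Therefore
\begin{equation}\label{eq:chernoff}
\p\bigl(\cE_{H_N}(f)\ge(1-\delta)\,\cE_{\hH_{N/K}}(f)\text{ for all }f\bigr)\ge1-ne^{-\delta^2K/2}.
\end{equation}

For the lower bound in \eqref{eq:rel} we use two facts about a connected multigraph $F$ with stationary measure $\pi$:
\begin{equation}\label{eq:basic}
\rho_F(S)\le2d_F(S)^2,\qquad \trel(F)\ge(1-\pi(S))\rho_F(S).
\end{equation}
Both follow from Cauchy--Schwarz, applied along a path to $S^c$ and to the mean of $f$ respectively. We may assume that $T_{1+\delta}>\omega$. Take $\lceil e^{(1+\delta)s}\rceil$ sets as in the definition of $T_{1+\delta}$. Then $s\le\log n$, and $s\to\infty$ by \eqref{eq:basic}. Each set meets no shortcut with probability at least $e^{-s}$. Two such events have joint probability at most $e^{s^2/N}=1+o(1)$ times the product of their probabilities. By Chebyshev's inequality, the number of sets meeting no shortcut tends to infinity in probability. Each of them has the same lifetime in $H$ as in $G$, and one of them has $\pi(S)=o(1)$. Now \eqref{eq:basic} gives the claim.

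The main work is the lower bound in \eqref{eq:main}. A function that varies slowly in the effective medium jumps across each actual shortcut, and must be corrected near one of its ends. The corrections disturb other shortcuts, and two shortcuts can meet and conduct in series, an effect that \eqref{eq:ema} ignores. Section~\ref{sec:mix} contains deterministic bounds on mixing and relaxation times. In Section~\ref{sec:chains} we count shortcuts in series, and in Section~\ref{sec:energy} we carry out the correction. In Section~\ref{sec:islands} we count connected sets with small boundary, and Section~\ref{sec:proof} completes both proofs.

\subsection{Notation}
Functions on $V$ are extended to sets by summation, as in $d(S)$ and $\mu(S)$. The letters $c,C$ denote positive constants that may change from line to line. If $e$ is an edge, or any object with two ends $u,v$, we write $\nabla_ef=|f(u)-f(v)|$.

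The \emph{Green function} with source $x$, grounded on a set $A$, is the function $g$ that vanishes on $A$ and satisfies $\cE(g,f)=f(x)$ for all $f$ vanishing on $A$. Its truncations $f=\min\{(g-t)_+,h\}$, for $t,h\ge0$, satisfy
\begin{equation}\label{eq:trunc}
\cE(f)\le\cE(g,f)\le h .
\end{equation}
We use standard facts on electrical networks and reversible chains from \cite{LP}.

\section{Mixing time via level sets and islands}\label{sec:mix}

This section is needed only for Theorem~\ref{thm:sharp}. Let $F$ be a connected multigraph. Write $\vol(S)=d_F(S)$ and $M=\vol(V)$, and let $\partial S$ be the number of edges leaving $S$. Fix $1\le k\le M/4$ and $0<\eta\le1$. An \emph{island} is a connected set $S\ne V$ with $\partial S\le\eta\vol(S)$, and it is \emph{small} if $\vol(S)\le k$. We call $F$ \emph{$(k,\eta)$-expanding} if
\begin{enumerate}
\item[(a)] every island of volume at most $3M/4$ is small, and
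\item[(b)] every set $S$, connected or not, with $M/4\le\vol(S)\le3M/4$ has $\partial S>\eta\vol(S)$.
\end{enumerate}

The first bound is a variant of the Fountoulakis--Reed theorem \cite{FR} used in \cite{AL}. It charges small sets by their lifetime and not by their conductance. The level-set method goes back to \cite{BK}. We use the theorem of Peres and Sousi \cite{PS} and Oliveira \cite{Oli} that $\tmix\le C\max\e_x\sigma_A$, where $C$ is absolute, $\sigma_A$ is the hitting time of $A$, and the maximum is over all $x$ and all $A$ with $\pi(A)\ge1/4$.

\begin{prop}\label{prop:mix}
If $F$ is $(k,\eta)$-expanding then $\tmix(F)\le C\eta^{-2}\log M+C\sum_{i\ge0}\rho_F[2^{-i}k]$.
\end{prop}

\begin{proof}
Fix $A$ with $\pi(A)\ge1/4$ and $x\notin A$. Let $g$ be the Green function with source $x$ grounded on $A$, and let $U_t=\{g>t\}$. Then $\e_x\sigma_A=2\int_0^\infty\vol(U_t)\,dt$. By the maximum principle, each non-empty $U_t$ is connected.

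For $j\in\mathbb Z$ let $t_j=\min\{t\ge0:\vol(U_t)\le2^jk\}$, and let $h=t_j-t_{j+1}$. Suppose that $h>0$. On $[t_{j+1},t_j)$ we have $2^jk<\vol(U_t)\le2^{j+1}k$, so this interval contributes at most $2^{j+1}kh$ to the integral. The function $f=\min\{(g-t_{j+1})_+,h\}$ has energy at most $h$. Its support has volume at most $2^{j+1}k$, and it equals $h$ on a set of volume more than $2^jk$.

If $j<0$, then $2^jkh^2\le\|f\|_F^2\le\frac12\rho_F[2^{j+1}k]\,h$. So the contribution is at most $\rho_F[2^{j+1}k]$. If $j\ge0$, then (a) and Cauchy--Schwarz give
\[
\eta2^jkh\le\int_{t_{j+1}}^{t_j}\partial U_t\,dt=\sum_e\nabla_ef\le(2^{j+1}kh)^{1/2}.
\]
So the contribution is at most $4\eta^{-2}$. Only $O(\log M)$ values $j\ge0$ have $h>0$.
\end{proof}

For the relaxation time we remove the islands, as Vir\'ag \cite{Vir} does for graphs with anchored expansion.

\begin{prop}\label{prop:rel}
Let $F$ be $(k,\eta)$-expanding, and let $\rho^*$ be the largest lifetime of a small island. Then $\trel(F)\le\min\{10\eta^{-2}(1+\rho^*),\ \rho^*+8k\eta^{-2}\}$.
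\end{prop}

\begin{proof}
Choose $B$ to maximize $\eta\vol(B)-\partial B$ subject to $\vol(B)\le3M/4$. The maximum is non-negative, so $\vol(B)<M/4$ by (b). Each component of $B$ is an island, since otherwise we could delete it, and it is small by (a). Hence $\|f\|_F^2\le\frac12\rho^*\cE(f)$ for all $f$ supported on $B$.

Let $W=V\setminus B$. If $S\subset W$ and $\vol(S)\le\vol(W)/2$, then comparing $B$ with $B\cup S$ shows that at least $\eta\vol(S)$ edges join $S$ to $W\setminus S$. Apply Cheeger's inequality to the walk on $W$ in which moves into $B$ are suppressed. After subtracting a constant, any $f$ satisfies
\[
\|f1_W\|_F^2\le2\eta^{-2}\cE_W(f),
\]
where $\cE_W$ is the sum over edges inside $W$. It follows that
\[
\cE(f1_B)\le2\cE(f)+2\cE(f1_W)\le2\cE(f)+4\|f1_W\|_F^2\le10\eta^{-2}\cE(f),
\]
which gives the first bound.

For the second, let $h$ agree with $f$ on $W$ and be harmonic on $B$, so that $\cE(f)=\cE(h)+\cE(f-h)$. On a component of $B$, the function $h^2$ is at most the sum of $f(v)^2$ over the edges from that component to vertices $v\in W$. Therefore $\|h\|_F^2\le(k+1)\|f1_W\|_F^2\le4k\eta^{-2}\cE(h)$. Also $\|f-h\|_F^2\le\frac12\rho^*\cE(f-h)$. By Cauchy--Schwarz, $\|f\|_F^2\le(\frac12\rho^*+4k\eta^{-2})\cE(f)$.
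\end{proof}

\section{Counting chains of shortcuts}\label{sec:chains}

In this section and the next, $N\ge1$ and $H=H_{N/K}$, while $R$ and $\hE$ are the resistance and the energy of $\hH_N$. All constants are absolute. Recall that $R$ is a metric, and that $R\le n$ because $\hH_N$ contains $G$.

Among all closed $R$-balls of $\nu$-measure at least $N^{-1/2}$, choose one of least radius. Call its centre $o$ and its radius $r_0$. Put $r(v)=R(v,o)$, and let $g_v$ be the Green function of $\hH_N$ with source $v$, grounded at $o$. Then
\begin{equation}\label{eq:green}
\begin{gathered}
g_v(x)=\tfrac12\bigl(r(x)+r(v)-R(x,v)\bigr)\le\min\{r(x),r(v)\},\\
\hE(g_v)=r(v),\qquad\hE(g_x-g_v)=R(x,v).
\end{gathered}
\end{equation}
For $v\ne o$ let $\psi_v=g_v/r(v)$, so that $\psi_v(v)=1$ and $\hE(\psi_v)=1/r(v)$. Since $1+R(x,y)\le3\max\{1,r(x),r(y)\}$, equation \eqref{eq:ema} shows that every function $f$ satisfies
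\begin{equation}\label{eq:budget}
\sum_{(x,y)\in V^2}N\nu(x)\nu(y)\frac{(f(x)-f(y))^2}{\max\{1,r(x),r(y)\}}\le6\,\hE(f).
\end{equation}
This is the only consequence of \eqref{eq:ema} that we shall use.

Set $\eps=1/500$. A \emph{level} is a set of the form $\{v:(1+\eps)^i\le r(v)<(1+\eps)^{i+1}\}$ with $i\in\mathbb Z$. The vertices with $r\ge1/2$ lie in at most $\Lambda=C\log n$ levels. We say that $u$ and $v$ are \emph{close}, and write $u\sim v$, if
\[
\min\{r(u),r(v)\}\ge1/2\quad\text{and}\quad R(u,v)\le\tfrac1{50}\min\{r(u),r(v)\}.
\]
The \emph{shadow} of a vertex $y$ with $r(y)\ge1$ is $\sh(y)=\{x:\psi_y(x)>1-\eps\}$.

\begin{lem}\label{lem:shadow}
\textup{(i)} If $x\in\sh(y)$, then $x\sim y$ or $r(x)\ge(1+\eps)r(y)$.

\textup{(ii)} If $y,y'$ lie in the same level and their shadows meet, then $y\sim y'$.
\end{lem}

\begin{proof}
(i) Suppose that $r(x)<(1+\eps)r(y)$. By \eqref{eq:green}, $r(x)\ge(1-\eps)r(y)$ and $R(x,y)\le3\eps r(y)$. So $x\sim y$.

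(ii) Let $\varrho\le r(y),r(y')<(1+\eps)\varrho$, and let $t$ lie in both shadows. Put $f=\min\{g_t,(1-\eps)\varrho\}$. Since $g_t(y)=g_y(t)$, we have $f(y)=(1-\eps)\varrho$. By \eqref{eq:trunc}, $\hE(f)\le(1-\eps)\varrho$. Hence
\[
\hE(g_y-f)=r(y)-2f(y)+\hE(f)\le2\eps\varrho,
\]
and likewise for $y'$. So $R(y,y')=\hE(g_y-g_{y'})\le8\eps\varrho\le\varrho/50$.
\end{proof}

The next lemma says that a ball far from $o$ expects only boundedly many shortcuts leading to vertices that are no farther from $o$. If it expected more, they would bring it closer to $o$. Let
\[
B_v=\{x:R(x,v)\le r(v)/50\},\qquad U_v=\{x:r(x)\le1.05\,r(v)\}.
\]

\begin{lem}\label{lem:ball}
If $r(v)\ge1/2$ then $N\nu(B_v)\nu(U_v)\le C$.
\end{lem}

\begin{proof}
On $U_v$ we have $\max\{1,r\}\le2r(v)$. So \eqref{eq:budget}, applied to $\psi_v$, shows that
\begin{equation}\label{eq:pair}
N\nu(A)\nu(A')\le12/\Delta^2
\end{equation}
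whenever $A,A'\subset U_v$ and $\min_A\psi_v-\max_{A'}\psi_v\ge\Delta>0$.

Let $\Sigma=\{x\in U_v:\psi_v(x)>0.9\}$. On $B_v$ we have $\psi_v\ge0.98$ and $r\le1.02\,r(v)$. Hence $B_v\subset\Sigma$, and $N\nu(B_v)\nu(U_v\setminus\Sigma)\le C$ by \eqref{eq:pair}. It remains to prove that $\nu(\Sigma)\le CN^{-1/2}$.

By \eqref{eq:green}, every $x\in\Sigma$ has $R(x,v)<r(v)/4$. If $r_0\ge r(v)/4$, the minimality of $r_0$ gives $\nu(\Sigma)<N^{-1/2}$. Otherwise the ball $\{r\le r_0\}$ lies in $U_v$, has measure at least $N^{-1/2}$, and $\psi_v\le1/4$ on it. Then \eqref{eq:pair} applies to $\Sigma$ and this ball.
\end{proof}

A \emph{chain} is a sequence of one or more distinct oriented shortcuts $(u_1,v_1),\dots,(u_j,v_j)$ of $H$ such that $v_i\sim u_{i+1}$ for all $i<j$. Its \emph{ends} are its \emph{entry} $u_1$ and its \emph{exit} $v_j$. A chain is \emph{strong} if both ends have $r<1$, and \emph{weak} otherwise. For a weak chain $J$, let $y(J)$ be the end with the larger value of $r$, taking the exit in case of a tie. Let $Z$ be the set of vertices that lie in $\sh(y(J))$ for no weak chain $J$.

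\begin{lem}\label{lem:chains}
Suppose that $K\ge C\log n$ for a sufficiently large $C$.

\textup{(i)} The expected number of $j$-tuples of chains with no shortcut in common, of which the $i$th has entry $x_i$ and exit $y_i$, is at most $\prod_{i\le j}2N\nu(x_i)\nu(y_i)/K$.

\textup{(ii)} For every vertex $t$, we have $\p(t\notin Z)\le C\log n/K$.
\end{lem}

\begin{proof}
(i) Let $\gamma=\sum_{u\sim v}\nu(u)\nu(v)$, a sum over ordered pairs. The set $U_v$ contains the level of $v$, so Lemma~\ref{lem:ball} gives
\[
N\gamma\le\sum_{v:\,r(v)\ge1/2}N\nu(v)\nu(B_v)\le C\sum_{v:\,r(v)\ge1/2,\ \nu(v)>0}\frac{\nu(v)}{\nu(U_v)}\le C\Lambda .
\]
Thus $N\gamma/K\le1/2$. The expected number of ways to choose distinct shortcuts with prescribed ends is at most the product of their intensities. Summing over the length $h$ and the inner vertices, a chain from $x$ to $y$ therefore contributes a factor at most $\sum_{h\ge1}(N/K)^h\nu(x)\nu(y)\gamma^{h-1}\le2N\nu(x)\nu(y)/K$.

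(ii) By (i),
\[
\p(t\notin Z)\le\frac{4N}{K}\sum_{y:\,t\in\sh(y)}\nu(y)\,\nu\{x:r(x)\le r(y)\}.
\]
Consider the terms from one level, and let $v$ be one of the vertices $y$ that occur. By Lemma~\ref{lem:shadow}(ii), all these $y$ lie in $B_v$. All the corresponding $x$ lie in $U_v$. By Lemma~\ref{lem:ball}, the level contributes at most $C/K$.
\end{proof}

\section{Bounding the energy of the corrected function}\label{sec:energy}

We now show that a function can be adapted to the actual shortcuts by changing it only outside $Z$, at a negligible cost in energy.

\begin{prop}\label{prop:correct}
Suppose that $K\ge C\log n$ for a sufficiently large $C$. For every $f:V\to\mathbb R$ there are a random function $\tilde f$ with $\tilde f=f$ on $Z$, and a random variable $Y\ge0$, such that
\[
\cE_H(\tilde f)^{1/2}\le\cE_G(f)^{1/2}+Y\qquad\text{and}\qquad\e Y^2\le C\,\frac{\log n}{K}\,\hE(f).
\]
\end{prop}

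Following the method of extremal length \cite{Duf}, we do not construct $\tilde f$ directly. We assign lengths to the edges of $H$ so that every path between two vertices of $Z$ pays for the change in $f$. A path that crosses a weak chain $J$ pays when it leaves the shadow of $y(J)$. If it meets another chain on the way out, then part of the debt is passed on to that chain.

\begin{proof}
For a weak chain $J$, and $b$ a chain or an edge of $G$, put $Q(J,b)=\eps^{-1}\nabla_b\psi_{y(J)}$. For $e\in E$ and $j\ge1$, define
\[
s_j(e)^2=\sum_{J_1,\dots,J_j}\bigl(\nabla_{J_1}f\cdot Q(J_1,J_2)\cdots Q(J_{j-1},J_j)\,Q(J_j,e)\bigr)^2,
\]
where the sum is over tuples of weak chains with no shortcut in common. Give $e$ the length
\[
\ell(e)=\nabla_ef+\sum_{j\ge1}(2\Lambda)^{j/2}s_j(e).
\]
For a shortcut $e$, let $\ell(e)^2$ be the sum of $(\nabla_Jf)^2$ over the strong chains $J$ whose first shortcut is $e$.

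\emph{Step 1: the lengths are small.} We have $\sum_{e\in E}Q(J,e)^2\le\eps^{-2}/r(y(J))$. Now use Lemma~\ref{lem:chains}(i), and sum over the ends of $J_j,J_{j-1},\dots,J_1$ in turn. By \eqref{eq:budget}, each sum costs a factor $12/K$ and produces the energy of the preceding function. That function is $\eps^{-1}\psi_{y(J_{i-1})}$ at stage $i>1$, and $f$ at the last stage. Hence
\[
\e\sum_{e\in E}s_j(e)^2\le\Bigl(\frac{12}{\eps^2K}\Bigr)^j\hE(f).
\]
In the same way, the sum of $\ell(e)^2$ over the shortcuts has expectation at most $12\hE(f)/K$. By Minkowski's inequality and a geometric series, $\|\ell\|_2\le\cE_G(f)^{1/2}+Y$ with $Y$ as in the statement.

\emph{Step 2: reducing a path.} Take a simple path in $H$ from $s\in Z$ to $t\in Z$. Regard it as a sequence of \emph{steps}, each an edge of $G$ or a chain of one shortcut. Whenever the exit of a chain is close to the entry of a later chain, delete the steps between them and concatenate the two chains. This process stops at a sequence $P$ of steps leading from $s$ to $t$. The chains of $P$ have no shortcut in common, and no exit is close to a later entry.

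Let $J$ be a weak chain of $P$. Follow $P$ from $y(J)$, in the direction leading away from $J$, until a step first ends outside $\sh(y(J))$. This must happen because $s,t\in Z$. Let $P_J$ be the set of steps taken. Along them $\psi_{y(J)}$ falls by at least $\eps$, so
\begin{equation}\label{eq:pay}
1\le\sum_{b\in P_J}Q(J,b).
\end{equation}
If a chain $J'$ belongs to $P_J$, then its end facing $J$ lies in $\sh(y(J))$ and is not close to $y(J)$. By Lemma~\ref{lem:shadow}(i), $J'$ is weak and
\begin{equation}\label{eq:up}
r(y(J'))\ge(1+\eps)\,r(y(J)).
\end{equation}
Suppose that a step $b$ lies in both $P_J$ and $P_{J'}$, where $J$ and $J'$ are on the same side of $b$ and $J$ is the farther of the two. Then $J'\in P_J$. By \eqref{eq:up}, each step therefore lies in at most $2\Lambda$ of the sets $P_J$.

\emph{Step 3: the path is long.} Start from $|f(s)-f(t)|\le\sum_{b\in P}\nabla_bf$. Multiply the term of each weak chain by \eqref{eq:pay}, and repeat this for every new term whose last index is a chain. By \eqref{eq:up}, the procedure terminates and never uses a chain twice in one term. It yields
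\[
\sum_{J\in P\text{ weak}}\nabla_Jf\le\sum_{e\in P\cap E}\ \sum_{j\ge1}\ \sum_{J_1,\dots,J_j}\nabla_{J_1}f\cdot Q(J_1,J_2)\cdots Q(J_j,e),
\]
where now $J_{i+1}\in P_{J_i}$ and $e\in P_{J_j}$. For given $e$ and $j$ there are at most $(2\Lambda)^j$ such tuples. By Cauchy--Schwarz, the inner sum is at most $(2\Lambda)^{j/2}s_j(e)$. A strong chain $J$ has $\nabla_Jf$ at most the length of its first shortcut. All the edges charged are distinct edges of the original path, so that path has length at least $|f(s)-f(t)|$.

Finally, put $\tilde f(v)=\min_{s\in Z}(f(s)+\operatorname{dist}_\ell(s,v))$, or $\tilde f=0$ if $Z$ is empty. By Step 3, $\tilde f=f$ on $Z$. Moreover $\nabla_e\tilde f\le\ell(e)$ for every edge $e$ of $H$, and Step 1 completes the proof.
\end{proof}

\section{Counting islands}\label{sec:islands}

In this section $H=H_N$ and the hypothesis of Theorem~\ref{thm:sharp} holds, so that $N\ge a\,d(V)\ge an$. Volumes, boundaries and islands refer to $H$, and constants may depend on $a$ and $\delta$. Set
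\[
\beta=\frac{a^2}{2e^{16}},\qquad\alpha=\frac{a\beta\delta}{28},\qquad\eta=\frac{\alpha}{6\log(1/\alpha)},\qquad k=\frac{4\log n}{\alpha}.
\]
Let $b(S)$ be the number of edges of $G$ leaving $S$. Call the components of $G[S]$ the \emph{pieces} of $S$. Let $\kappa(S)=\sum_F\prod_{uv\in F}2p_{uv}$, where $F$ runs over the sets of pairs that join the pieces of $S$ into a tree.

As in \cite{AL}, we begin by counting connected sets. As in \cite{KRS}, we use the fact that few of them have a small boundary.

\begin{lem}\label{lem:count}
For every $v$, we have $\displaystyle\sum_{v\in S\subsetneq V}\kappa(S)\,\alpha^{2b(S)}e^{-\alpha d(S)-2\alpha\mu(S)}\le\alpha$.
\end{lem}

\begin{proof}
Delete each edge of $G$ independently with probability $\alpha$. A $G$-connected set $A\ni v$ is the resulting cluster of $v$ with probability at least $(1-\alpha)^{d(A)/2}\alpha^{b(A)}\ge e^{-\alpha d(A)}\alpha^{b(A)}$. Since $b(A)\ge1$ for $A\ne V$, it follows that $\sum_{A\ne V}\alpha^{2b(A)}e^{-\alpha d(A)}\le\alpha$.

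Let $z_j(v)$ be the sum in the lemma restricted to sets with at most $j$ pieces, so that $z_0=0$. The quantities $b$, $d$ and $\mu$ are additive over pieces. Decompose the tree $F$ at the piece $A$ containing $v$. If $z_j\le\alpha$, then
\[
z_{j+1}(v)\le\sum_A\alpha^{2b(A)}e^{-\alpha d(A)-2\alpha\mu(A)}\prod_{u\in A,\,u'\ne u}\bigl(1+2p_{uu'}z_j(u')\bigr)\le\sum_A\alpha^{2b(A)}e^{-\alpha d(A)}\le\alpha.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:tail}
For every $v$,
\[
\e\sum_{\text{islands }S\ni v}\exp\Bigl(\frac\alpha2\vol(S)+\Bigl(1-\nu(S)-\frac{7\alpha}a\Bigr)\mu(S)\Bigr)\le\alpha .
\]
\end{lem}

\begin{proof}
Fix $S$. Let $I$ count the shortcuts inside $S$, and let $O$ count those leaving it. Then $\partial S=b(S)+O$ and $\vol(S)=d(S)+2I+O$. The variable $O$ is Poisson with mean $(1-\nu(S))\mu(S)$, and is independent of the shortcuts inside $S$.

If $S$ is connected in $H$, then one of the trees $F$ is present. Since $e^{2\alpha}\le1+4\alpha\le2$ and $\e I\le\mu(S)/2$, we get $\e[1_{S\text{ connected}}\,e^{2\alpha I}]\le\kappa(S)e^{2\alpha\mu(S)}$. Using also $\alpha^3e^\alpha\le\alpha$,
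\[
\e\bigl[1_{S\text{ connected}}\,\alpha^{3\partial S}e^{\alpha\vol(S)}\bigr]\le\kappa(S)\alpha^{2b(S)}\exp\bigl(\alpha d(S)+2\alpha\mu(S)-(1-\alpha)(1-\nu(S))\mu(S)\bigr).
\]
For an island, $\alpha^{3\partial S}\ge e^{-\alpha\vol(S)/2}$. The result follows from Lemma~\ref{lem:count} and the bound $d(S)\le\mu(S)/a$.
\end{proof}

\begin{lem}\label{lem:expand}
With high probability, $H$ is $(k,\eta)$-expanding and $M\le3N/a$.
\end{lem}

\begin{proof}
The bound on $M$ holds because the number of shortcuts is Poisson with mean at most $N/2$. If $\nu(S)\le\beta$, then
\[
\e e^{8\vol(S)}\le\exp(8d(S)+e^{16}\mu(S))\le e^{d(V)},
\]
so $\p(\vol(S)\ge d(V)/4)\le e^{-d(V)}$. There are at most $2^{d(V)}$ sets, and $M\ge d(V)$. So with high probability every set of volume at least $M/4$ has $\nu$-measure more than $\beta$.

On this event, an island of volume at most $3M/4$ has $\nu(S)\le1-\beta\le1-7\alpha/a$. By Lemma~\ref{lem:tail}, such an island of volume more than $k$ exists with probability at most $ne^{-\alpha k/2}=1/n$. This gives (a).

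For (b) it suffices to consider sets with $\beta\le\nu(S)\le1-\beta$. These satisfy $\e\alpha^{2\partial S}\le\alpha^{b(S)}e^{-\beta N/4}$. Up to complementation, a set is determined by the edges of a spanning tree of $G$ that leave it. Hence $\sum_S\alpha^{b(S)}\le2(1+\alpha)^n\le2e^{\alpha N/a}$. If $\partial S\le\eta M\le3\eta N/a$, then $\alpha^{2\partial S}\ge e^{-\alpha N/a}$. So such a set exists with probability at most $2\exp((2\alpha/a-\beta/4)N)=o(1)$.
\end{proof}

The last lemma shows that shortcuts cannot prolong the life of a small set by much.

\begin{lem}\label{lem:compare}
With high probability, every set $S$ that is connected in $H$ and has $\vol(S)\le k$ satisfies $\rho_H(S)\le(1+\delta)\rho_G(S)+C$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:count}, $\sum_{d(S)\le k}\kappa(S)=n^{O(1)}$. A set with $d(S)\le k$ expects at most $k^2/(a^2N)=n^{-1+o(1)}$ shortcuts inside it. So for a large enough constant $h$, with high probability no such set contains a tree of shortcuts joining its pieces together with $h$ further shortcuts.

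On this event, let $S$ be as in the statement and root its tree of pieces. Assign each shortcut of the tree to its end in the child piece, and each other shortcut inside $S$ to either end. Every piece receives at most $h$ assignments.

Let $f$ be supported on $S$. Each shortcut $uv$ adds $f(u)^2+f(v)^2$ to $\|f\|_G^2$. If the shortcut leaves $S$, this equals $(\nabla_{uv}f)^2$. If it is assigned to $v$, this is at most $3f(v)^2+2(\nabla_{uv}f)^2$. For $v$ in a piece $A$ and an integer $j\ge1$, we claim that
\[
f(v)^2\le\frac2j\sum_{x\in A}f(x)^2+2j\sum_{e\in E:\ e\text{ meets }A}(\nabla_ef)^2 .
\]
Take a shortest path in $G$ from $v$ to $V\setminus A$. It ends outside $S$, where $f=0$. If its length is at most $j$, apply Cauchy--Schwarz along it. Otherwise, do so up to that one of its first $j$ vertices at which $|f|$ is least. This proves the claim.

No edge of $G$ meets two pieces, so summing gives $\|f\|_H^2\le(1+6h/j)\|f\|_G^2+6hj\,\cE_H(f)$. Take $j=\lceil6h/\delta\rceil$.
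\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds on $\Gamma_m$ and on resistances follow from \eqref{eq:chernoff}, with $\delta\to0$ slowly. For the lower bounds we may assume that $KN\ge1$, since otherwise $H_N=G$ with high probability. Apply Lemma~\ref{lem:chains} and Proposition~\ref{prop:correct} with $KN$ in place of $N$. For any given $f$, Markov's inequality shows that with high probability
\[
\cE_{H_N}(\tilde f)\le(1+o(1))\,\cE_{\hH_{KN}}(f).
\]
Let $f$ attain $\Gamma_m(\hH_{KN})$. We have
\[
\Var_m(f)=\frac1{2m(V)}\sum_{u,v}m(u)m(v)(f(u)-f(v))^2 .
\]
Each term is unchanged in $\Var_m(\tilde f)$ when $u,v\in Z$, which has probability $1-o(1)$ uniformly in $u,v$. By Markov's inequality again, $\Var_m(\tilde f)\ge(1-o(1))\Var_m(f)$ with high probability. This proves \eqref{eq:main}. For the resistance between $s$ and $t$, let $f$ be the unit potential between them in $\hH_{KN}$. With high probability $s,t\in Z$, and Dirichlet's principle applies to $\tilde f$.

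Finally, suppose that $N\nu(v)=O(d(v))$. By a Poisson tail bound, with high probability $d(v)\le d_{H_N}(v)\le Cd(v)\log n$ for all $v$. Then $2\Gamma_d(H_N)\le\trel(H_N)\le C\log n\cdot\Gamma_d(H_N)$. The mixing time bounds follow from the standard inequalities $c\,\trel\le\tmix\le C\trel\log(1/\min\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lower bound was proved in the introduction. For the upper bounds we may assume that $\omega\le\log n$.

Given an integer $s\ge1$, consider the sets $S$ with $s-1<\mu(S)\le s$ and $\rho_G(S)>T_{1-\delta}$. By the definition of $T_{1-\delta}$, a maximal disjoint family of these sets has fewer than $e^{(1-\delta)s}$ members. Its union $X_s$ has at most $(s/a)e^{(1-\delta)s}$ vertices, and meets every one of the sets considered.

A small island has $\nu(S)=o(1)$, and $7\alpha/a\le\delta/4$. By Lemma~\ref{lem:tail}, for large $n$ a given vertex lies in a small island with $\mu(S)>s-1$ with probability at most $e^{-(1-\delta/2)s}$. A union bound over $X_s$ shows that one of the sets considered is a small island with probability at most $(s/a)e^{-\delta s/2}$. The sum of these bounds over $s>\omega^{1/3}$ tends to zero.

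The remaining small islands have $\mu(S)\le\omega^{1/3}$, and so $\rho_G(S)=O(\omega^{2/3})$ by \eqref{eq:basic}. By Lemma~\ref{lem:compare}, with high probability every small island has lifetime at most $(1+\delta)T_{1-\delta}+O(\omega^{2/3})$ in $H$. Lemma~\ref{lem:expand} and Proposition~\ref{prop:rel} now give \eqref{eq:rel}.

The lifetime of a set is the largest lifetime of one of its components. So Lemma~\ref{lem:compare} and \eqref{eq:basic} give $\rho_H[x]\le\min\{4\trel(H),\,2\rho_G[x]+C\}$ for $x\le k$. Also $\rho_H[x]=0$ for $x<1$, and $\log M=O(\log n)$. Proposition~\ref{prop:mix} yields \eqref{eq:mix}. The last two assertions hold because $\rho_G[x]\le2x^2$, and because the sum in \eqref{eq:mix} has $O(\log\log n)$ non-zero terms.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AL} L. Addario-Berry and T. Lei, The mixing time of the Newman--Watts small world, arXiv:1201.3795.
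\bibitem{BHSSS} Z. Baran, J. Hermon, A. \v Sarkovi\'c, A. Sly and P. Sousi, Random walk on the small-world network model in 3 or more dimensions, arXiv:2609.12056.
\bibitem{BHSS} Z. Baran, J. Hermon, A. \v Sarkovi\'c and P. Sousi, Phase transition for random walks on graphs with added weighted random matching, arXiv:2306.13077.
\bibitem{BK} I. Benjamini and G. Kozma, A resistance bound via an isoperimetric inequality, \emph{Combinatorica} 25 (2005).
\bibitem{Bru} D. A. G. Bruggeman, Berechnung verschiedener physikalischer Konstanten von heterogenen Substanzen I, \emph{Ann. Physik} 24 (1935).
\bibitem{Duf} R. J. Duffin, The extremal length of a network, \emph{J. Math. Anal. Appl.} 5 (1962).
\bibitem{Dur} R. Durrett, \emph{Random Graph Dynamics}, Cambridge University Press, 2007.
\bibitem{DGGJV} M. Dyer, A. Galanis, L. A. Goldberg, M. Jerrum and E. Vigoda, Random walks on small world networks, arXiv:1707.02467.
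\bibitem{EMPS} A. Espuny D\'iaz, P. Morris, G. Perarnau and O. Serra, Speeding up random walk mixing by starting from a uniform vertex, \emph{Electron. J. Probab.} 29 (2024).
\bibitem{FR} N. Fountoulakis and B. Reed, Faster mixing and small bottlenecks, \emph{Probab. Theory Related Fields} 137 (2007).
\bibitem{HSS} J. Hermon, A. Sly and P. Sousi, Universality of cutoff for graphs with an added random matching, \emph{Ann. Probab.} 50 (2022).
\bibitem{Kir} S. Kirkpatrick, Percolation and conduction, \emph{Rev. Mod. Phys.} 45 (1973).
\bibitem{KHK} B. Kozma, M. B. Hastings and G. Korniss, Roughness scaling for Edwards--Wilkinson relaxation in small-world networks, \emph{Phys. Rev. Lett.} 92 (2004).
\bibitem{KRS} M. Krivelevich, D. Reichman and W. Samotij, Smoothed analysis on connected graphs, \emph{SIAM J. Discrete Math.} 29 (2015).
\bibitem{LP} D. A. Levin and Y. Peres, \emph{Markov Chains and Mixing Times}, 2nd ed., American Mathematical Society, 2017.
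\bibitem{Mon} R. Monasson, Diffusion, localization and dispersion relations on ``small-world'' lattices, \emph{Eur. Phys. J. B} 12 (1999).
\bibitem{NW} M. E. J. Newman and D. J. Watts, Renormalization group analysis of the small-world network model, \emph{Phys. Lett. A} 263 (1999).
\bibitem{Oli} R. I. Oliveira, Mixing and hitting times for finite Markov chains, \emph{Electron. J. Probab.} 17 (2012).
\bibitem{PS} Y. Peres and P. Sousi, Mixing times are hitting times of large sets, \emph{J. Theoret. Probab.} 28 (2015).
\bibitem{SS} D. A. Spielman and N. Srivastava, Graph sparsification by effective resistances, \emph{SIAM J. Comput.} 40 (2011).
\bibitem{Tro} J. A. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012).
\bibitem{Vir} B. Vir\'ag, Anchored expansion and random walk, \emph{Geom. Funct. Anal.} 10 (2000).
\bibitem{WS} D. J. Watts and S. H. Strogatz, Collective dynamics of `small-world' networks, \emph{Nature} 393 (1998).
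\end{thebibliography}

\end{document}
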